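\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tail}{tail}

\title[Stable STFT phase retrieval at almost every signal]{Stable STFT phase retrieval for every Schwartz window and almost every signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

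\begin{document}

\begin{abstract}
We prove that for every Schwartz window $\phi$, in every dimension $d$, short-time Fourier transform phase retrieval is only mildly ill-posed at typical signals. If $f$ is a Gaussian random signal whose time-frequency envelope decays like $|z|^{-s}$, $s>d$, then almost surely
\[
\inf_{|\lambda|=1}\|f-\lambda g\|_{L^2(\R^d)}\le C(f,\theta)\,\big\||V_\phi f|-|V_\phi g|\big\|_{L^2(\R^{2d})}^{\theta}
\]
for all $g\in L^2(\R^d)$ with $\||V_\phi f|-|V_\phi g|\|_{L^2}\le1$ and all $0<\theta<\frac{s-d}{s-d+1}$. No larger exponent is possible. There is no loss of derivatives, no prior on $g$, and no condition on the zeros of the ambiguity function of $\phi$.

For the associated finite transform on $\Z_N^d$, we show that the local Lipschitz constant at a random signal is $N^{1/2+o(1)}$, and that a semidefinite program recovers the signal with polynomial noise amplification. These results come from a local estimate in which stability is controlled, whatever the window, by the Cheeger constant of the envelope.
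\end{abstract}

\maketitle

\section{Introduction}
In ptychography, an unknown object $f$ is illuminated by translates of a probe $\phi$, and a detector records the intensity of each diffraction pattern. The data are thus the magnitudes of the short-time Fourier transform (STFT)
\[
V_\phi f(x,\omega)=\int_{\R^d}f(t)\overline{\phi(t-x)}e^{-2\pi i t\cdot\omega}\,dt,\qquad z=(x,\omega)\in\R^{2d}.
\]
Throughout, the window $\phi$ is a Schwartz function with $\|\phi\|_2=1$, so $V_\phi$ is an isometry on $L^2$. When $\phi$ is the normalized Gaussian $\gamma$ we write $\cG=V_\gamma$ for the Gabor transform. A constant phase factor cannot be detected, so errors are measured by $\dist(f,g)=\inf_{|\lambda|=1}\|f-\lambda g\|_2$.
\medskip

The Fourier transform of the spectrogram $|V_\phi f|^2$ is a product of the ambiguity functions of $f$ and $\phi$. The second factor decays rapidly and can vanish on large sets, so dividing by it is unstable and may be impossible. What can be recovered at a given signal is described by the following quantities.

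\begin{definition}
The \emph{modulus of continuity} of STFT phase retrieval at $f\in L^2(\R^d)$ is
\[
\omega_f(\delta)=\sup\big\{\dist(f,g):g\in L^2(\R^d),\ \||V_\phi f|-|V_\phi g|\|_{L^2(\R^{2d})}\le\delta\big\}.
\]
The \emph{local stability constant} is $c(f)=\sup_{\delta>0}\omega_f(\delta)/\delta$.
\end{definition}

For every window there are signals at which these quantities behave badly. This article determines how $\omega_f$ behaves at a \emph{typical} signal. The answer turns out not to depend on the window.

\subsection{History}
Phase retrieval with a frame is never uniformly stable in infinite dimensions \cite{CCD,AG17}, and $c(f)=\infty$ on a dense set \cite{AAFG}. On finite-dimensional spaces of signals, the worst-case constant for the Gabor transform can grow exponentially with the dimension \cite{AG21}. For compactly supported windows even uniqueness fails, since two well-separated pieces of a signal can be given independent phases. For the role of the zeros of the ambiguity function in uniqueness, see \cite{DJLT}.
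\medskip

The positive theory started with the Gaussian window. Alaifari, Daubechies, Grohs and Yin \cite{ADGY} proved stability on bounded domains. Grohs and Rathmair \cite{GR19,GR22} bounded the stability constant, for weighted Sobolev norms on the data, by the inverse Cheeger constant of $|\cG f|$; see also \cite{GRL2}. Rathmair \cite{Rat} obtained bounds in terms of Poincar\'e constants for a class of windows whose ambiguity functions have no zeros and change by a controlled factor under translations. Lower bounds of Cheeger type in general reproducing kernel spaces are due to F\"uhr and Getter \cite{FG}.
\medskip

Alaifari, Pineau, Taylor and Wellershoff \cite{APTW} showed that stronger norms do not remove the instabilities. For any reasonable window, adding faint distant ``ripples'' to a signal makes the stability constant infinite. For the Gaussian window they also found a dense set on which the constant is finite, with an $H^1$ norm on the data. The first signals with $c(f)<\infty$ in the $L^2$ norm were found by Bertolini, de Dios Pont, Pineau, Ramos and Taylor \cite{BDPRT}: these are the finite Hermite expansions, for Hermite windows (see also \cite{BR}). That paper emphasizes the problem of understanding stability in the natural norm for more general windows. The existence of two competing dense sets also leaves open which behavior one should expect to meet.
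\medskip

In finite dimensions, Jaganathan, Eldar and Hassibi \cite{JEH} proved uniqueness for almost all signals with short overlapping windows and studied a semidefinite relaxation. Iwen, Preskitt, Saab and Viswanathan \cite{IPSV} proved robust recovery when a linear system determined by the window is invertible. Worst-case lower bounds for local measurements appear in \cite{IMP}, and semidefinite recovery for the Gaussian window is studied in \cite{JR}. To our knowledge, no earlier result gives the order of stability at a typical signal for an arbitrary fixed Schwartz window.

\subsection{Main results}
Let $(h_\alpha)$ be the Hermite basis of $L^2(\R^d)$, let $(\xi_\alpha)$ be independent standard complex Gaussian variables, and write $\la z\ra=(1+|z|^2)^{1/2}$.

\begin{theorem}[The modulus of continuity at almost every signal]\label{thm:holder}
Let $\phi$ be any Schwartz window, $s>d$ and $\sigma>0$. Let $f_0\in L^2(\R^d)$ satisfy $|\cG f_0(z)|\lesssim\la z\ra^{-s}$, and put
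\[
f=f_0+\sigma\sum_{\alpha}(1+|\alpha|)^{-s/2}\xi_\alpha h_\alpha .
\]
Then, almost surely,
\[
\lim_{\delta\to0}\frac{\log\omega_f(\delta)}{\log\delta}=\frac{s-d}{s-d+1}.
\]
\end{theorem}

\begin{remark}
Every Schwartz function $f_0$ is admissible, for every $s$. Hence an arbitrarily small random perturbation of $f_0$ is determined by its spectrogram, with a H\"older exponent as close to $1$ as desired. This holds even for windows that fail phase retrieval. The exponent is less than $1$, so $c(f)=\infty$ almost surely. In particular, Theorem~\ref{thm:holder} complements the Lipschitz estimate of \cite{BDPRT} and does not contain it.
\end{remark}

In finite dimensions we obtain the order of the Lipschitz constant itself. Sample and periodize the window by
\begin{equation}\label{eq:sample}
\phi_N(j)=N^{-d/4}\sum_{l\in\Z^d}\phi\Big(\frac{j+Nl}{\sqrt N}\Big),\qquad j\in\Z_N^d .
\end{equation}
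The finite STFT of $f\in\C^{\Z_N^d}$ is
\[
V_Nf(p,q)=N^{-d/2}\sum_{j\in\Z_N^d}f(j)\overline{\phi_N(j-p)}e^{-2\pi ij\cdot q/N},\qquad p,q\in\Z_N^d .
\]
Let $c_N(f)$ be the least constant with $\dist(f,g)\le c_N(f)\||V_Nf|-|V_Ng|\|_{\ell^2}$ for all $g\in\C^{\Z_N^d}$. Let $\mathcal A_N$ be the linear map on Hermitian matrices with $\mathcal A_N(gg^*)=|V_Ng|^2$.

\begin{theorem}[The finite transform]\label{thm:finite}
Let $\phi$ be any Schwartz window and $\epsilon>0$. There are $C,\kappa>0$ such that, if $f\in\C^{\Z_N^d}$ has independent standard complex Gaussian entries, the following hold with probability at least $1-CN^{-\kappa}$.
\begin{enumerate}[1.]
\item $C^{-1}N^{1/2}\le c_N(f)\le CN^{1/2+\epsilon}$.
\item Every positive semidefinite matrix $X$ satisfies
\[
\|X-ff^*\|_{\mathrm{HS}}\le CN^{C_d}\|\mathcal A_N(X)-|V_Nf|^2\|_{\ell^\infty},
\]
where $C_d$ depends only on $d$.
\end{enumerate}
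\end{theorem}

The second statement says that the feasibility version of PhaseLift \cite{CSV,DH} recovers $f$ stably. The measurements here are deterministic, and only the signal is random.
\medskip

The upper bounds in both theorems come from a local estimate. Let $M^\infty$ be the space of tempered distributions with $\|f\|_{M^\infty}=\sup|\cG f|<\infty$. Put $d_\infty(f,g)=\inf_{|\lambda|=1}\|f-\lambda g\|_{M^\infty}$, so that $d_\infty\le\dist$ on $L^2$.

\begin{definition}\label{def:env}
Fix $K\ge1$ and $s\ge0$. An \emph{envelope} is a continuous function $a:\R^{2d}\to(0,\infty)$ with $a(0)=1$ and $a(z)\le K\la z-z'\ra^sa(z')$ for all $z,z'$. A \emph{Gaussian signal} is a random element $f$ of $M^\infty$ for which the variables $\la f,\psi\ra-\E\la f,\psi\ra$, $\psi\in\cS(\R^d)$, are jointly circularly symmetric complex Gaussian. It \emph{has envelope $a$} if $|\E\,\cG f|\le Ka$ and
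\[
K^{-1}\|a\,\cG\psi\|_2^2\le\Var\la f,\psi\ra\le K\|a\,\cG\psi\|_2^2\qquad\text{for all }\psi\in\cS(\R^d).
\]
\end{definition}

For a bounded open set $\Omega$, let $P(\Omega,a)$ be the best constant in the Poincar\'e inequality
\[
\inf_{c\in\C}\|a(u-c)\|_{L^2(\Omega)}\le P(\Omega,a)\|a\nabla u\|_{L^2(\Omega)}
\]
for bounded smooth $u$. By Cheeger's inequality, it is at most twice the inverse Cheeger constant of the weight $a^2$ on $\Omega$. We write $B_T$ for the open ball of radius $T$ about the origin.

\begin{theorem}[Local stability]\label{thm:local}
Fix a Schwartz window $\phi$, constants $K,s$ as above, $0<\epsilon<1$ and $M\ge1$. There are $C,\kappa>0$ such that for every Gaussian signal $f$ with envelope $a$ and every $T\ge2$, the following holds with probability at least $1-CT^{-\kappa}$. For all open $\Omega\subseteq B_T$ and all $g\in M^\infty$,
\begin{multline*}
\inf_{|\lambda|=1}\|V_\phi f-\lambda V_\phi g\|_{L^2(\Omega)}\le CT^\epsilon\big(1+P(\Omega,a)\big)\\
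\times\Big(\big\||V_\phi f|-|V_\phi g|\big\|_{L^2(\Omega+B_{T^\epsilon},\,\mu)}+T^{-M}(1+\|f\|_{M^\infty})\,d_\infty(f,g)\Big).
\end{multline*}
Here $\mu$ is either Lebesgue measure or $\eta^{2d}$ times the counting measure of $\eta\Z^{2d}$, for any $0<\eta\le T^{-\epsilon}$.
\end{theorem}

\begin{remark}
We do not remove the factor $T^\epsilon$, and the constants are not explicit in $\phi$ or $K$. In particular, no useful dependence on $\sigma$ is claimed in Theorem~\ref{thm:holder}.
\end{remark}

The proof replaces $\phi$ by finitely many windows obtained from it by multiplication and differentiation. Let $F(z)$ and $G(z)$ be the vectors of the corresponding transforms of $f$ and $g$. The spectrograms for the single window $\phi$ control the matrix field $FF^*-GG^*$, except for a part whose spectrum lies in a thin set near the zeros of the ambiguity function. This part is controlled by positivity. The matrix $FF^*-GG^*$ is nonpositive on the hyperplane $F^\perp$, and a field with thin spectrum has too few degrees of freedom to be nonpositive on a random field of hyperplanes. Once $FF^*$ is known, the phase is propagated by a Poincar\'e inequality.
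\medskip

The idea of dividing ambiguity functions to change the window, and the lifted formulation, are used in \cite{Rat,APTW} for ambiguity functions without zeros. The use of a Poincar\'e inequality for a quotient of two transforms comes from \cite{ADGY,GR19}. Our probabilistic step is in the spirit of the small-ball method \cite{Men} and uses the Maurey--Pisier interpolation argument \cite{Pis}. The lower bounds use slow phase modulations, a familiar source of instability \cite{MW}.

\section{Stability: Changing the window at a random signal}
Put $n=2d$ and $\pi(z)\psi(t)=e^{2\pi i\omega\cdot t}\psi(t-x)$, so that $V_\psi f(z)=\la f,\pi(z)\psi\ra$. For a matrix, $|\cdot|$ is the Hilbert--Schmidt norm. Implicit constants may depend on the window and on all fixed parameters, but not on $T$, on the small scale $\ell$ introduced below, or on the signals. The letter $J$ denotes an exponent that may be taken arbitrarily large. Since $C$ may be enlarged, we may assume that $T$ is large. We use standard facts from \cite{Gro}, in particular
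\begin{equation}\label{eq:window}
|V_\psi f|\lesssim_{\psi,J}|\cG f|*\la\cdot\ra^{-J},\qquad \psi\in\cS(\R^d),\ f\in M^\infty .
\end{equation}

Fix an integer $k_0\ge2$. The functions $t_1^j\phi$ are linearly independent, so
\[
U_0=\operatorname{span}\{\phi,t_1\phi,\dots,t_1^{k_0-1}\phi\}
\]
has dimension $k_0$. Let $U=U_0+\sum_{l=1}^d(t_lU_0+\partial_lU_0)$. Choose an orthonormal basis $\phi_1=\phi,\phi_2,\dots,\phi_k$ of $U$ whose first $k_0$ elements span $U_0$. To $f\in M^\infty$ we associate the column vectors
\[
F=(V_{\phi_i}f)_{i\le k},\qquad F^0=(V_{\phi_i}f)_{i\le k_0},
\]
and we define $G$ and $G^0$ from $g$ in the same way.
\medskip

We will use only three properties of the Gaussian signal $f$. With $Y=F/a$ and some constant $K'$, they are:
\begin{enumerate}[(H1)]
\item $\E|\cG f(z)|^2\le K'a(z)^2$ for all $z\in\R^n$.
\item $\Cov Y(z)\ge I/K'$ for all $z\in B_{2T}$.
\item $\Var\int_{B_{2T}}v^*Y\,dz\le K'\|v\|_2^2$ for all $v\in L^2(B_{2T};\C^k)$.
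\end{enumerate}
By \eqref{eq:window}, (H1) implies $\E|Y(z)|^2\lesssim1$.

A signal with envelope $a$ has these properties, with $K'$ independent of $T$. Indeed, $|\cG\pi(z)\psi|=|\cG\psi(\cdot-z)|$ gives
\[
K^{-1}\|\la\cdot\ra^{-s}\cG\psi\|_2\le a(z)^{-1}\|a\,\cG\pi(z)\psi\|_2\le K\|\la\cdot\ra^{s}\cG\psi\|_2 .
\]
Taking $\psi=\gamma$ gives (H1), and letting $\psi$ range over the unit sphere of $U$ gives (H2). The integral in (H3) is $\la f,\psi\ra$ with $\psi=\sum_i\int_{B_{2T}} v_ia^{-1}\pi(z)\phi_i\,dz$. Here $a|\cG\psi|\lesssim|v|*\la\cdot\ra^{-n-1}$, so Young's inequality applies.

We will prove Theorem~\ref{thm:local} for every Gaussian signal satisfying (H1)--(H3), with $k_0$ depending only on $d,s,\epsilon$. This form also covers the periodic signals needed for Theorem~\ref{thm:finite}.
\medskip

For a finite family $(g_j)$ in $M^\infty$, put
\[
\Delta=FF^*-\sum_jG_jG_j^*,\qquad
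\cN=\sup_{y,y'}\Big|\cG f(y)\overline{\cG f(y')}-\sum_j\cG g_j(y)\overline{\cG g_j(y')}\Big| .
\]
The entry $\Delta_{11}=|V_\phi f|^2-\sum_j|V_\phi g_j|^2$ is the one that is measured. Our main estimate says that it controls all the others.

\begin{proposition}\label{prop:main}
Assume {\rm(H1)--(H3)}, and fix $0<\epsilon<1$ and $M\ge1$. There is $\kappa>0$ such that, with probability at least $1-CT^{-\kappa}$,
\begin{equation}\label{eq:main}
|\Delta(z_0)|\lesssim T^\epsilon\int_{|y-z_0|<T^\epsilon}|\Delta_{11}(y)|\,d\mu(y)+T^{-M}\cN
\end{equation}
for all $z_0\in B_T$, all finite families $(g_j)$, and all $\mu$ as in Theorem~\ref{thm:local}.
\end{proposition}

The proof rests on two lemmas. The first divides the derivatives of an arbitrary Schwartz function by the function itself, outside a thin set. To state it, fix $q_0=q_0(d)$ so large that
\[
\|b\|_*=\max_{|\alpha|\le q_0}\sup_\zeta\la\zeta\ra^{q_0}|\partial^\alpha b(\zeta)|
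\]
dominates the norm of $\check b$ in the modulation space $M^1(\R^n)$.

\begin{lemma}[Division]\label{lem:div}
Let $A\in\cS(\R^n)$ with $A(0)\ne0$. Let $L$ be a differential operator of order at most $\nu$ whose coefficients are matrix-valued polynomials of degree at most $\nu$. For every $M'\ge1$ there is $\kappa'>0$ such that, for all small $\ell>0$,
\[
LA=mA+b+e,
\]
where $m,b\in C_c^\infty$ and $e\in\cS$ satisfy the following bounds.
\begin{enumerate}
\item (The quotient). $\supp m\subset B_{1/\ell}$ and $|\partial^\alpha m|\lesssim_\alpha\ell^{-2\nu-1-2|\alpha|}$.
\item (The thin part). $\|b\|_*\lesssim\ell^{-2q_0}$, and the compact set
\[
Z=(\supp b\cup-\supp b)+\overline{B_{\ell^2}}
\]
satisfies $0\notin Z$ and $|Z|\lesssim\ell^{\kappa'}$.
\item (The error). $\|e\|_*\lesssim\ell^{M'}$.
\end{enumerate}
\end{lemma}

The second lemma is where randomness enters. By the spectrum of a function we mean the support of its Fourier transform.

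\begin{lemma}[Thin spectrum and random hyperplanes]\label{lem:thin}
Let $k\ge2$, and let $Y$ be a continuous $\C^k$-valued Gaussian field on $B=B_{2T}$ with $Y-\E Y$ circularly symmetric. Assume {\rm(H2)}, {\rm(H3)} and $\E|Y(z)|^2\lesssim1$. Let $Z=-Z\subset\R^n$ be compact, with $0\notin Z$ and $|Z|\le1$. Then the following holds with probability at least $1-C(|Z|\log T)^{1/2}$. If $H,E\in L^1(\R^n)$ take values in the Hermitian $k\times k$ matrices, $H$ has spectrum in $Z$, and
\begin{equation}\label{eq:neg}
v^*\big(H(z)+E(z)\big)v\le0\qquad\text{for all }z\in B,\ v\perp Y(z),
\end{equation}
then
\[
\|H\|_{L^1(\R^n)}\lesssim\|E\|_{L^1(B)}+\|H\|_{L^1(\R^n\setminus B)} .
\]
\end{lemma}

We first deduce the proposition and then prove the lemmas.

\begin{proof}[Proof that Lemmas~\ref{lem:div} and~\ref{lem:thin} imply Proposition~\ref{prop:main}]
Let
\[
W(\psi,\psi')(x,\omega)=\int\psi(x+\tfrac t2)\overline{\psi'(x-\tfrac t2)}e^{-2\pi i\omega\cdot t}\,dt
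\]
be the cross-Wigner distribution, and put $D=W(f,f)-\sum_jW(g_j,g_j)$. By the inversion formula for $\cG$, the distribution $D$ is a superposition of the functions $W(\pi(y)\gamma,\pi(y')\gamma)$, with coefficients bounded by $\cN$. Up to unimodular constants, these functions are the time-frequency shifts in $\R^n$ of a fixed Gaussian, with parameters depending linearly and invertibly on $(y,y')$. Hence $|\la D,\Phi\ra|\lesssim\cN\|\Phi\|_{M^1}$, and so
\begin{equation}\label{eq:D}
\|D*\check b\|_\infty\lesssim\cN\|b\|_*\qquad\text{for all }b\in\cS(\R^n).
\end{equation}

By Moyal's formula, $\Delta_{ij}=D*\check A_{ij}$, where $\check A_{ij}(z)=W(\phi_j,\phi_i)(-z)$. The function $A=A_{11}$ is the ambiguity function of $\phi$, up to a linear change of variables, and $A(0)=1$. We have
\[
W(t_l\psi,\psi')=\big(x_l+\tfrac i{4\pi}\partial_{\omega_l}\big)W(\psi,\psi'),\qquad
W(\partial_l\psi,\psi')=\big(\tfrac12\partial_{x_l}+2\pi i\omega_l\big)W(\psi,\psi'),
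\]
and conjugate identities hold in the second argument. Therefore $(A_{ij})=LA$ for an operator $L$ as in Lemma~\ref{lem:div}. Put
\[
C_1=2\nu+1+n,\qquad \ell=T^{-\epsilon/(C_1+2n)},
\]
and choose $M'$ so that $\ell^{M'-2n}\le T^{-M}$. Lemma~\ref{lem:div} gives
\[
\Delta=\check m*\Delta_{11}+D*\check b+D*\check e,\qquad |\check m(z)|\lesssim_J\ell^{-C_1}\la\ell^2z\ra^{-J}.
\]
Let $\Delta^{\rm thin}$ be the Hermitian part of $D*\check b$, and let $\Delta^{\rm vis}=\Delta-\Delta^{\rm thin}$. By \eqref{eq:D}, $\|\Delta^{\rm thin}\|_\infty\lesssim\ell^{-2q_0}\cN$. We claim that
\begin{equation}\label{eq:vis}
|\Delta^{\rm vis}(z)|\lesssim\ell^{-C_1}I(z)+\ell^{M'}\cN,\qquad I(z)=\int\la\ell^2(z-y)\ra^{-J}|\Delta_{11}(y)|\,d\mu(y).
\end{equation}

For Lebesgue measure this follows from \eqref{eq:D}. For a lattice, take $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and put $\Delta'=D*(\chi(\ell\,\cdot)A)^\vee$. Then $\check m*\Delta_{11}=\check m*\Delta'$, and $\|\Delta_{11}-\Delta'\|_\infty\lesssim_J\ell^J\cN$ by \eqref{eq:D}. The Schwartz function $y\mapsto\check m(z-y)\Delta'(y)$ has spectrum in $B_{3/\ell}$, and $\eta\le\ell/3$. By Poisson summation, its integrals against $dy$ and $d\mu$ agree. Replacing $\Delta'$ by $\Delta_{11}$ in the latter integral proves \eqref{eq:vis}.
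\medskip

We now work on the event of Lemma~\ref{lem:thin} for the deterministic set $Z$ of Lemma~\ref{lem:div}. It fails with probability $O((\ell^{\kappa'}\log T)^{1/2})$, which is $O(T^{-\kappa})$ for some $\kappa>0$. Fix a Schwartz function $w_0\ge0$ with $w_0(0)=1$ and spectrum in $B_1$. For $z_0\in B_T$ put
\[
w(z)=w_0(\ell^2(z-z_0)),\qquad H=w\Delta^{\rm thin},\qquad E=w\Delta^{\rm vis}.
\]
Then $H$ has spectrum in $Z$. Condition \eqref{eq:neg} holds because $v^*\Delta v=-\sum_j|v^*G_j|^2$ for $v\perp F$. Since $\|H\|_\infty\le|Z|\|H\|_1\le\|H\|_1$, we obtain
\[
|\Delta^{\rm thin}(z_0)|\le\|H\|_1\lesssim\|w\Delta^{\rm vis}\|_1+\|w\Delta^{\rm thin}\|_{L^1(\R^n\setminus B_{2T})}.
\]
The last term is $O(T^{-M}\cN)$, because $w_0$ is Schwartz and $\ell^2T\ge T^{1/2}$. Using \eqref{eq:vis} and $\int wI\lesssim\ell^{-2n}I(z_0)$, we conclude that
\[
|\Delta(z_0)|\lesssim\ell^{-C_1-2n}I(z_0)+T^{-M}\cN=T^\epsilon I(z_0)+T^{-M}\cN .
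\]
Finally, $|\Delta_{11}|\lesssim\cN$ by \eqref{eq:D}. So the region $|y-z_0|\ge\ell^{-3}$ contributes $O(\ell^{J-3n}\cN)$ to $I(z_0)$. Since $\ell^{-3}\le T^\epsilon$, taking $J$ large gives \eqref{eq:main}.
\end{proof}

For the division lemma we need the Remez inequality of Brudnyi and Ganzburg \cite{BG}. If $p$ is a polynomial of degree at most $S$, $Q\subset\R^n$ is a cube and $Q'\subseteq Q$ has positive measure, then
\begin{equation}\label{eq:remez}
\sup_Q|p|\le(4n|Q|/|Q'|)^S\sup_{Q'}|p| .
\end{equation}
The case of complex coefficients follows from the real case applied to $\operatorname{Re}(\lambda p)$, $|\lambda|=1$.

\begin{proof}[Proof of Lemma~\ref{lem:div}]
Fix an integer $S\ge2(M'+2\nu+2q_0)$ and put $\rho=\ell^{-1/(2nS)}$. Tile $\R^n$ by cubes $Q$ of side $\ell$. Take a partition of unity $(\chi_Q)$ with $\supp\chi_Q\subset2Q$ and $|\partial^\alpha\chi_Q|\lesssim_\alpha\ell^{-|\alpha|}$. Let $A_Q=\sup_{3Q}|A|$, and let $p_Q$ be the Taylor polynomial of $A$ of degree $S-1$ at the center of $Q$. On $3Q$ we have $|\partial^\alpha(A-p_Q)|\lesssim_\alpha\ell^{S-|\alpha|}$ for every $\alpha$. By scaling and the equivalence of norms on polynomials of degree less than $S$,
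\begin{equation}\label{eq:bern}
|\partial^\alpha A|\lesssim_\alpha\ell^{-|\alpha|}(A_Q+\ell^S)\qquad\text{on }3Q .
\end{equation}

Call $Q$ \emph{active} if its center lies in $B_\rho$ and $A_Q\ge\ell^{S/2}$. Let $e$ be the sum of $\chi_QLA$ over the inactive cubes. The cubes $2Q$ have bounded overlap. By \eqref{eq:bern}, the inactive cubes centered in $B_\rho$ contribute $O(\ell^{S/2-2\nu-2q_0})$ to $\|e\|_*$. The others contribute $O_J(\ell^{-q_0}\rho^{-J})$, because $LA$ is Schwartz. This proves (3).

Take $\theta\in C_c^\infty(\C)$ with $\theta(u)=1$ for $|u|\le1$ and $\theta(u)=0$ for $|u|\ge2$. For active $Q$ put $u_Q=A/(\ell A_Q)$, and define
\[
b=\sum_{Q\text{ active}}\chi_Q\,\theta(u_Q)\,LA,\qquad
m=\sum_{Q\text{ active}}\chi_Q\,\frac{1-\theta(u_Q)}{u_Q}\,\frac{LA}{\ell A_Q}.
\]
Then $LA=mA+b+e$. By \eqref{eq:bern}, on $3Q$ we have $|\partial^\alpha u_Q|\lesssim\ell^{-2|\alpha|}$ for $\alpha\ne0$, and $|\partial^\alpha LA|\lesssim\ell^{-2\nu-|\alpha|}A_Q$ for all $\alpha$. The functions $\theta(u)$ and $(1-\theta(u))/u$ are smooth and bounded, together with all their derivatives. The chain rule now gives (1) and, since $LA$ is Schwartz, the bound on $\|b\|_*$.

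Let $\zeta\in\supp b+\overline{B_{\ell^2}}$. Then $\zeta$ is within $\ell^2$ of a point of $2Q$ where $|A|\le2\ell A_Q$, for some active $Q$. So $\zeta\in3Q$, and $|A(\zeta)|\lesssim\ell A_Q$ by \eqref{eq:bern}. For small $\ell$ this excludes $\zeta=0$. It also gives $|p_Q(\zeta)|\lesssim\ell A_Q$, while $\sup_{3Q}|p_Q|\ge A_Q/2$. By \eqref{eq:remez}, such points fill a subset of $3Q$ of measure $O(\ell^{1/S}|Q|)$. Summing over the active cubes gives $|Z|\lesssim\rho^n\ell^{1/S}=\ell^{1/(2S)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
For $y\in\C^k$ let $P_y=|y|^2I-yy^*$, whose range lies in $y^\perp$. Take $\chi\in C_c^\infty(\C^k)$ with $0\le\chi\le1$ that is positive exactly on the open unit ball. For a Hermitian matrix $H$ define
\[
\Psi(y,H)=\chi(y)\frac{|(P_yHP_y)_+|^2}{|H|},\qquad\Psi(y,0)=0,
\]
where $X_+$ is the positive part of $X$. Recall that $|X_+|$ is the distance from $X$ to the cone of nonpositive matrices. Its square is $C^1$, with gradient $2X_+$, and $X\mapsto X_+$ is $1$-Lipschitz. Hence $\Psi$ is $C^1$ in $y$. Its gradient $\nabla_y\Psi(y,H)$ is positively homogeneous of degree one in $H$, and it is bounded and Lipschitz on the sphere $|H|=1$, uniformly in $y$. Consequently
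\begin{equation}\label{eq:lip}
|\nabla_y\Psi(y,H)-\nabla_y\Psi(y,H')|\lesssim|H-H'|.
\end{equation}
For a matrix field $H$ put $\Phi_H(Y)=\int_B\Psi(Y(z),H(z))\,dz$. Condition \eqref{eq:neg} gives $|(P_YHP_Y)_+|\le\min(|E|,|H|)$ wherever $|Y|\le1$. Hence
\begin{equation}\label{eq:upper}
\Phi_H(Y)\le\|E\|_{L^1(B)}.
\end{equation}
We will bound $\Phi_H(Y)$ from below, first in expectation and then uniformly in $H$.
\medskip

If a matrix $H$ has an eigenvector $v$ with positive eigenvalue, then $\Psi(y,H)>0$ for $y\perp v$ with $|y|=\frac12$. By compactness, $\int\Psi(y,H)\,dy$ is bounded below on the set where $|H|=1$ and $\tr H_+\ge\frac14$. The density of $Y(z)$ is bounded below on the unit ball. So there is $c>0$ such that
\[
\E\,\Psi(Y(z),H)\ge c\big(\tr H_+-\tfrac14|H|\big)\qquad\text{for all Hermitian }H\text{ and all }z\in B .
\]
If a field $H\in L^1$ has spectrum in $Z$, then $\int H=0$ because $0\notin Z$. Thus $\int\tr H_+=\frac12\int(\tr H_++\tr H_-)\ge\frac12\|H\|_1$, and
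\begin{equation}\label{eq:mean}
\E\,\Phi_H(Y)\ge\tfrac c4\|H\|_1-c\sqrt k\,\|H\|_{L^1(\R^n\setminus B)} .
\end{equation}

Let $\mathcal H$ be the set of Hermitian fields with spectrum in $Z$ and $\|H\|_1\le1$. We claim that
\begin{equation}\label{eq:dev}
\E\sup_{H\in\mathcal H}\big(\E\,\Phi_H(Y)-\Phi_H(Y)\big)\lesssim(|Z|\log T)^{1/2}.
\end{equation}
By separability, it suffices to treat finite subsets of $\mathcal H$. Let $X=Y-\E Y$, let $X'$ be an independent copy of $X$, and put $X_t=X\cos t+X'\sin t$. For each $t$, the pair $(X_t,\partial_tX_t)$ has the same law as $(X,X')$. By Jensen's inequality and the fundamental theorem of calculus on $[0,\frac\pi2]$, the left side of \eqref{eq:dev} is at most
\[
\E\sup_H\big(\Phi_H(\E Y+X')-\Phi_H(\E Y+X)\big)\le\frac\pi2\,\E\sup_H\int_B\nabla_y\Psi(Y,H)\cdot X'\,dz ,
\]
where the dot is the real inner product on $\C^k$. Conditionally on $Y$, the last integral is a centered Gaussian process indexed by $H$. By (H3) and \eqref{eq:lip}, its increments have variance $O(\|H-H'\|_{L^2(B)}^2)$.

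The Sudakov--Fernique inequality \cite[Theorem 7.2.11]{Ver} states that a centered Gaussian process whose increments have smaller variances has a smaller expected supremum. So the last expectation is bounded by a constant times
\[
\E\sup_H\int_B\la H,d\mathcal W\ra,
\]
where $\mathcal W$ is white noise with values in the Hermitian matrices. Let $K_Z$ be the inverse Fourier transform of the indicator of $Z$. It is real and even, $\|K_Z\|_2^2=|Z|$, and $H=H*K_Z$ for $H\in\mathcal H$. Therefore
\[
\int_B\la H,d\mathcal W\ra=\int_{\R^n}\la H(y),\mathcal U(y)\ra\,dy,\qquad \mathcal U(y)=\int_BK_Z(z-y)\,d\mathcal W(z).
\]
The coordinates of $\mathcal U(y)$ are centered Gaussian variables with variance $\varsigma(y)^2\le|Z|$, and $\int\varsigma^2=|B||Z|$. Hence, for $p\ge2$,
\[
\E\|\mathcal U\|_p\lesssim\sqrt p\,\|\varsigma\|_p\le\sqrt p\,|Z|^{1/2}|B|^{1/p}.
\]
Every $H\in\mathcal H$ has $\|H\|_\infty\le|Z|\le1$, so $\|H\|_{p'}\le1$. H\"older's inequality with $p=\log|B|$ proves \eqref{eq:dev}.

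The supremum in \eqref{eq:dev} is nonnegative, since $0\in\mathcal H$. By Markov's inequality, it is at most $c/8$ with the stated probability. On this event, homogeneity and \eqref{eq:mean} give
\[
\Phi_H(Y)\ge\tfrac c8\|H\|_1-c\sqrt k\,\|H\|_{L^1(\R^n\setminus B)}
\]
for every Hermitian field $H\in L^1$ with spectrum in $Z$. Together with \eqref{eq:upper}, this proves the lemma.
\end{proof}

\section{Stability: Bounded domains, the whole space and the finite transform}
We now pass from the matrix $\Delta$ to the signal, and prove the upper bounds in the three theorems.

\subsection{Bounded domains}
We have $\partial_{x_l}V_\psi f=-V_{\partial_l\psi}f$ and $\partial_{\omega_l}V_\psi f=-2\pi i(x_lV_\psi f+V_{t_l\psi}f)$. By the choice of $U$, it follows that
\begin{equation}\label{eq:der}
\partial_lF^0=i\vartheta_lF^0+\Lambda_lF,\qquad l=1,\dots,n,
\end{equation}
where the real functions $\vartheta_l$ and the constant matrices $\Lambda_l$ do not depend on $f$. In particular $|\nabla|F^0||\lesssim|F|$.

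The scalar transform $V_\phi f$ will usually have many zeros. The vector $F^0$ has none when $k_0$ is large.

\begin{lemma}\label{lem:size}
Assume {\rm(H1)} and {\rm(H2)}. Let $0<\epsilon<1$ and $k_0\ge2n+(n+1)/\epsilon$. With probability at least $1-C/T$,
\[
|F|\lesssim T^\epsilon a\ \text{ on }B_{2T},\qquad |F^0|\ge T^{-\epsilon}a\ \text{ on }B_T .
\]
\end{lemma}

\begin{proof}
Let $p=(n+2)/\epsilon$ and $\Xi^p=\int|\cG f/a|^p\la y\ra^{-n-1}dy$. By (H1) and Gaussianity, $\E\,\Xi^p\lesssim1$, so $\Xi\le T^{1/p}$ with probability $1-O(1/T)$. By \eqref{eq:window} and H\"older's inequality, $|F(z)|\lesssim\Xi\,a(z)\la z\ra^{(n+1)/p}$. This gives the first bound.

Suppose that the first bound holds and that $|F^0(z_0)|<T^{-\epsilon}a(z_0)$ for some $z_0\in B_T$. By the gradient bound, $|F^0|\lesssim T^{-\epsilon}a$ on the ball of radius $T^{-2\epsilon}$ about $z_0$. Hence
\[
\int_{B_{2T}}(a/|F^0|)^{k_0}\,dz\gtrsim T^{(k_0-2n)\epsilon}\ge T^{n+1}.
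\]
By (H2), $F^0(z)/a(z)$ has a bounded density on $\R^{2k_0}$. So the integral has expectation $O(T^n)$, and Markov's inequality finishes the proof.
\end{proof}

Let $G^\perp(z)$ be the component of $G(z)$ orthogonal to $F(z)$.

\begin{lemma}\label{lem:prop}
Suppose that $\tau^{-1}a\le|F^0|\le|F|\le\tau a$ on a bounded open set $\Omega$. Then for all $g\in M^\infty$,
\[
\inf_{c\in\C}\|G^0-cF^0\|_{L^2(\Omega)}\lesssim\tau^6\big(1+P(\Omega,a)\big)\|G^\perp\|_{L^2(\Omega)} .
\]
\end{lemma}

\begin{proof}
Put $u=(F^0)^*G^0/|F^0|^2$ and $r=G-uF$. Let $r^0$ consist of the first $k_0$ components of $r$, so that $(F^0)^*r^0=0$. Writing $G=vF+G^\perp$ with $v$ scalar, we find $|u-v|\le|G^\perp|/|F^0|$. Hence $|r|\le2\tau^2|G^\perp|$.

By \eqref{eq:der}, $\partial_lr^0=i\vartheta_lr^0+\Lambda_lr-(\partial_lu)F^0$. Differentiating $(F^0)^*r^0=0$ therefore gives
\[
|F^0|^2\partial_lu=(\Lambda_lF)^*r^0+(F^0)^*\Lambda_lr .
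\]
Thus $a|\nabla u|\lesssim\tau^3|r|\lesssim\tau^5|G^\perp|$. Since $|G^0-cF^0|\le|r|+\tau a|u-c|$, the Poincar\'e inequality for $u$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $\epsilon_1=\epsilon/(9+s+2d)$ and $M_1=2(M+d+s)$, and choose $k_0\ge2n+(n+1)/\epsilon_1$. We work on the events of Proposition~\ref{prop:main} and Lemma~\ref{lem:size} with parameters $\epsilon_1$ and $M_1$. Then Lemma~\ref{lem:prop} applies on $\Omega$ with $\tau\approx T^{\epsilon_1}$.

Let $\Delta=FF^*-GG^*$ and $\Theta=\min(|\Delta|/a,|\Delta|^{1/2})$. Testing $\Delta$ on $G^\perp$ gives $|G^\perp|^2\le|\Delta|$. We also have
\[
|\Delta|^2=(|F|^2-|G|^2)^2+2|F|^2|G^\perp|^2,\qquad \big||F^0|^2-|G^0|^2\big|\lesssim|\Delta| .
\]
It follows that $|G^\perp|+\big||F^0|-|G^0|\big|\lesssim\tau\Theta$ on $\Omega$. If $c=|c|\lambda$ with $|\lambda|=1$, the triangle inequality in $L^2(\Omega)$ gives
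\[
\|G^0-\lambda F^0\|\le2\|G^0-cF^0\|+\big\||G^0|-|F^0|\big\| .
\]
Taking first components and using Lemma~\ref{lem:prop}, we get
\begin{equation}\label{eq:theta}
\inf_{|\lambda|=1}\|V_\phi f-\lambda V_\phi g\|_{L^2(\Omega)}\lesssim\tau^7\big(1+P(\Omega,a)\big)\|\Theta\|_{L^2(\Omega)} .
\end{equation}

It remains to estimate $\Theta$. Put
\[
\delta=\big||V_\phi f|-|V_\phi g|\big|,\qquad \delta_*(z)^2=\int_{|y-z|<T^{\epsilon_1}}\delta(y)^2\,d\mu(y).
\]
On $B_{2T}$ we have $|\Delta_{11}|\lesssim\tau a\delta+\delta^2$. Moreover, $\cN\le d_\infty(2\|f\|_{M^\infty}+d_\infty)$, where $d_\infty=d_\infty(f,g)$. Proposition~\ref{prop:main}, the envelope inequality and Cauchy--Schwarz give, on $B_T$,
\[
|\Delta|\lesssim T^{(2+s+d)\epsilon_1}(a\delta_*+\delta_*^2)+T^{-M_1}\big(\|f\|_{M^\infty}d_\infty+d_\infty^2\big).
\]
The function $t\mapsto\min(t/a,\sqrt t)$ is increasing and subadditive, and $a\gtrsim T^{-s}$ on $B_T$. Hence
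\[
\Theta\lesssim T^{(2+s+d)\epsilon_1}\delta_*+T^{s-M_1/2}(1+\|f\|_{M^\infty})d_\infty .
\]
By Fubini's theorem, $\|\delta_*\|_{L^2(\Omega)}\lesssim T^{d\epsilon_1}\|\delta\|_{L^2(\Omega+B_{T^\epsilon},\mu)}$. Also $|\Omega|^{1/2}\lesssim T^d$. Inserting these bounds in \eqref{eq:theta} proves the theorem.
\end{proof}

\subsection{The whole space}\label{sec:whole}
Let $f$ be as in Theorem~\ref{thm:holder}. Put $a(z)=\la z\ra^{-s}$ and $\beta=s-d>0$. Almost surely $f\in L^2$.

Up to a common factor of Gaussian modulus, the functions $\cG h_\alpha$ are monomials in $x-i\omega$. They are therefore orthogonal for every radial weight. Under the probability measure $|\cG h_\alpha|^2dz$, the variable $\pi|z|^2$ has the Gamma distribution with parameter $|\alpha|+d$. Hence
\[
\|a\,\cG\psi\|_2^2\approx\sum_\alpha(1+|\alpha|)^{-s}|\la\psi,h_\alpha\ra|^2,
\]
and $f$ has envelope $a$ for a suitable $K$.

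Next we check that $P(B_T,a)\lesssim T$ when $T\ge2$ is a power of $2$. Let $\mathcal R_0=B_1$ and $\mathcal R_j=B_{2^j}\setminus B_{2^{j-1}}$, and let $u_j$ be the mean of $u$ on $\mathcal R_j$. The sets $\mathcal R_j\cup\mathcal R_{j+1}$ are connected because $n\ge2$. The usual Poincar\'e inequality and scaling give
\[
\int_{\mathcal R_j}|u-u_j|^2+\int_{\mathcal R_{j+1}}|u-u_{j+1}|^2+2^{jn}|u_{j+1}-u_j|^2\lesssim4^j\int_{\mathcal R_j\cup\mathcal R_{j+1}}|\nabla u|^2 .
\]
Since $\beta>0$, Young's inequality for sequences gives
\[
\sum_j2^{-2\beta j}|u_j-u_0|^2\lesssim\sum_j2^{-2\beta j}|u_{j+1}-u_j|^2 .
\]
Multiplying the first estimate by $2^{-2sj}$ and summing over $2^{j+1}\le T$ yields $\|a(u-u_0)\|_{L^2(B_T)}\lesssim T\|a\nabla u\|_{L^2(B_T)}$.

\begin{proof}[Proof of the upper bound on $\omega_f$ in Theorem~\ref{thm:holder}]
Fix a small $\epsilon>0$ and put $\tail(T)=\|V_\phi f\|_{L^2(|z|>T)}$. By (H1), $\E\tail(T)^2\lesssim T^{-2\beta}$. By the Borel--Cantelli lemma, almost surely, for all large dyadic $T$ we have
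\begin{equation}\label{eq:tail}
\tail(T)\le T^{-\beta+\epsilon},
\end{equation}
and the conclusion of Theorem~\ref{thm:local} holds with $M=3$.

Let $g\in L^2$ satisfy $\||V_\phi f|-|V_\phi g|\|_2\le\delta$. Once $T$ is large in terms of $\|f\|_2$, there is a unimodular $\lambda$ with
\[
\|V_\phi f-\lambda V_\phi g\|_{L^2(B_T)}\le CT^{1+\epsilon}\delta+\tfrac12\dist(f,g).
\]
Outside $B_T$, the same difference has norm at most $2\tail(T)+\delta$. Since $V_\phi$ is an isometry, we can absorb $\frac12\dist(f,g)$ and obtain
\[
\omega_f(\delta)\lesssim T^{1+\epsilon}\delta+T^{-\beta+\epsilon}.
\]
Choosing $T\approx\delta^{-1/(\beta+1)}$ gives $\omega_f(\delta)\lesssim\delta^{(\beta-\epsilon)/(\beta+1)}$ for small $\delta$. Finally, let $\epsilon\to0$ along a sequence.
\end{proof}

\subsection{The finite transform}
Put $R=\sqrt N$. To $g\in\C^{\Z_N^d}$, viewed as a periodic sequence, we associate the distribution
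\[
g^\sharp=R^{-d/2}\sum_{j\in\Z^d}g(j)\delta_{j/R}.
\]
For $\psi\in\cS(\R^d)$, define $\psi_N$ as in \eqref{eq:sample}. Then $\la g^\sharp,\psi\ra=\la g,\psi_N\ra$, and Poisson summation gives
\begin{equation}\label{eq:poisson}
\la\psi'_N,\psi_N\ra=\sum_{\zeta\in R\Z^{n}}\la\pi(\zeta)\psi',\psi\ra .
\end{equation}
In particular $\|(\pi(z)\psi)_N\|_2\lesssim_\psi1$ uniformly in $z$ and $N$, so $\|g^\sharp\|_{M^\infty}\lesssim\|g\|_2$. The function $|V_\phi g^\sharp|$ is $R\Z^n$-periodic. With $\Omega=(0,R)^n$,
\begin{equation}\label{eq:iso}
V_\phi g^\sharp(p/R,q/R)=N^{d/2}V_Ng(p,q),\qquad\|V_\phi g^\sharp\|_{L^2(\Omega)}=\|g\|_2 .
\end{equation}
The second identity follows from Parseval's formula in $\omega$ and integration in $x$.

Now let $f$ have independent standard complex Gaussian entries. Take $T=\sqrt n\,R$ and $a=1$, and let $F$ be the vector associated with $f^\sharp$. By \eqref{eq:poisson},
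\[
|\E\,F(z)F(z')^*|\lesssim\sum_{\zeta\in R\Z^n}\la z-z'-\zeta\ra^{-n-1},\qquad \E\,F(z)F(z)^*=I+O(1/R).
\]
The ball $B_{2T}$ meets boundedly many period cells, so Schur's test gives (H3). Property (H2) holds for large $N$, and (H1) follows from \eqref{eq:poisson}. We may also assume that $\frac12N^d\le\|f\|_2^2\le2N^d$, which fails with probability $O(N^{-d})$.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:finite}]
We may assume $\epsilon\le\frac14$. Apply Theorem~\ref{thm:local} to $f^\sharp$ and $g^\sharp$ on $\Omega$, with $\eta=1/R$ and $M=d+3$. We have $P(\Omega,1)\lesssim R$, and $\Omega+B_{T^\epsilon}$ meets boundedly many period cells. By \eqref{eq:iso},
\[
\dist(f,g)\lesssim R^{1+\epsilon}\big\||V_Nf|-|V_Ng|\big\|_{\ell^2}+R^{\epsilon-2}\dist(f,g).
\]
The last term is absorbed for large $N$. This proves the upper bound on $c_N(f)$.
\medskip

For the second statement, write $X=\sum_jg_jg_j^*$ and form $\Delta$ from $f^\sharp$ and $(g_j^\sharp)$. Put $\varrho=\sup_\Omega|\Delta|$. Below, $C'$ denotes exponents that depend only on $d$. Since $\cN\lesssim\|X-ff^*\|_{\rm HS}$, Proposition~\ref{prop:main} gives, for any fixed $M$,
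\begin{equation}\label{eq:sdp}
\varrho\lesssim N^{C'}\|\mathcal A_N(X)-|V_Nf|^2\|_{\ell^\infty}+T^{-M}\|X-ff^*\|_{\rm HS}.
\end{equation}
It therefore suffices to prove $\|X-ff^*\|_{\rm HS}\lesssim N^{C'}\varrho$ and then take $M$ large.

Let $\Pi$ be the orthogonal projection onto $f^\perp$. Lemmas~\ref{lem:size} and~\ref{lem:prop}, together with \eqref{eq:iso}, give
\begin{equation}\label{eq:gap}
\|\Pi g\|_2\lesssim N^{C'}\|G^\perp\|_{L^2(\Omega)}\qquad\text{for all }g\in\C^{\Z_N^d}.
\end{equation}
The sum $\sum_j|G_j^\perp|^2$ is minus the trace of the compression of $\Delta$ to $F^\perp$, so it is $O(\varrho)$. Applying \eqref{eq:gap} to each $g_j$ gives $\tr(\Pi X\Pi)\lesssim N^{C'}\varrho$.

We can write
\[
ff^*-X=fg^*+gf^*-\Pi X\Pi
\]
for a vector $g$ with $\la f,g\ra$ real. The positive matrix $\Pi X\Pi$ contributes $O(\tr(\Pi X\Pi))$ to $\Delta$ at each point. Thus $|FG^*+GF^*|\lesssim N^{C'}\varrho$ on $\Omega$. The component of $(FG^*+GF^*)F$ orthogonal to $F$ is $|F|^2G^\perp$. So $|G^\perp|\lesssim N^{C'}\varrho$ by Lemma~\ref{lem:size}, and $\|\Pi g\|_2\lesssim N^{C'}\varrho$ by \eqref{eq:gap}. By \eqref{eq:iso} and polarization, integrating the $(1,1)$ entry of $FG^*+GF^*$ over $\Omega$ gives $2\la f,g\ra$. Hence $|\la f,g\ra|\lesssim N^{C'}\varrho$ as well. It follows that $\|g\|_2\lesssim N^{C'}\varrho$, and therefore $\|X-ff^*\|_{\rm HS}\lesssim N^{C'}\varrho$.
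\end{proof}

\section{Instability: Slow phase modulations}
It remains to prove the lower bounds. In both cases we change the phase slowly across the time-frequency plane.

\begin{proof}[Proof of the lower bound on $\omega_f$ in Theorem~\ref{thm:holder}]
We keep the notation of Section~\ref{sec:whole} and fix $0<\epsilon<\frac12$. By (H2), the event $|V_\phi f(z)|\le T^{-\epsilon}a(z)$ has probability $O(T^{-2\epsilon})$ for each $z$. By Markov's inequality, with probability $1-O(T^{-2\epsilon})$ this inequality holds on at most half of $B_{4T}\setminus B_{3T}$. Hence, almost surely, for all large dyadic $T$ we have \eqref{eq:tail} and
\[
\tail(3T)\gtrsim T^{-\beta-\epsilon}.
\]

Take a smooth real function $\chi$ that equals $0$ on $B_2$ and $1$ outside $B_3$. Put
\[
m(z)=e^{i\pi\chi(z/T)},\qquad g=V_\phi^*(mV_\phi f).
\]
By the reproducing formula,
\[
|V_\phi g(z)-m(z)V_\phi f(z)|\le\int|V_\phi\phi(z-y)|\,|m(y)-m(z)|\,|V_\phi f(y)|\,dy .
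\]
For $|y|>T$ we use $|m(y)-m(z)|\lesssim|y-z|/T$. For $|y|\le T$ the integrand vanishes unless $|z-y|\ge T$. Young's inequality then gives
\[
\delta_T:=\|V_\phi g-mV_\phi f\|_2\lesssim T^{-1}\tail(T)+T^{-J}\|f\|_2\lesssim_f T^{-\beta-1+\epsilon}.
\]
Since $|m|=1$, we have $\||V_\phi f|-|V_\phi g|\|_2\le\delta_T$. On the other hand, for $|\lambda|=1$ and large $T$,
\[
\|(1-\lambda m)V_\phi f\|_2^2\ge|1-\lambda|^2\|V_\phi f\|_{L^2(B_{2T})}^2+|1+\lambda|^2\tail(3T)^2\ge4\tail(3T)^2 .
\]
Thus $\dist(f,g)\ge2\tail(3T)-\delta_T\gtrsim T^{-\beta-\epsilon}$. As this holds for all large dyadic $T$ and $\omega_f$ is nondecreasing,
\[
\omega_f(\delta)\gtrsim_f\delta^{(\beta+\epsilon)/(\beta+1-\epsilon)}
\]
for all small $\delta$. Letting $\epsilon\to0$ along a sequence completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:finite}]
Let $g(j)=e^{2\pi ij_1/N}f(j)$. Then $|V_Ng|$ is the modulus of the finite STFT of $f$ with window $\phi_N+\psi_N$, where $\psi(t)=(e^{-2\pi it_1/R}-1)\phi(t)$. The functions $R\psi$ form a bounded set in $\cS(\R^d)$, so $\|\psi_N\|_2\lesssim1/R$ by \eqref{eq:poisson}. The finite STFT with window $\psi_N$ multiplies norms by $\|\psi_N\|_2$. Hence
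\[
\big\||V_Nf|-|V_Ng|\big\|_{\ell^2}\lesssim N^{-1/2}\|f\|_2 .
\]
The inner product $\la f,g\ra$ has mean zero and variance $N^d$. So with probability $1-O(N^{-d})$ we have $|\la f,g\ra|\le\frac14N^d\le\frac12\|f\|_2^2$, and then $\dist(f,g)\ge\|f\|_2$. This gives $c_N(f)\gtrsim N^{1/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADGY} R.~Alaifari, I.~Daubechies, P.~Grohs and R.~Yin, Stable phase retrieval in infinite dimensions, \emph{Found. Comput. Math.} 19 (2019), 869--900.

\bibitem{AG17} R.~Alaifari and P.~Grohs, Phase retrieval in the general setting of continuous frames for Banach spaces, \emph{SIAM J. Math. Anal.} 49 (2017), 1895--1911.

\bibitem{AG21} R.~Alaifari and P.~Grohs, Gabor phase retrieval is severely ill-posed, \emph{Appl. Comput. Harmon. Anal.} 50 (2021), 401--419.

\bibitem{APTW} R.~Alaifari, B.~Pineau, M.~A.~Taylor and M.~Wellershoff, Cheeger's constant for the Gabor transform and ripples, arXiv:2512.18058.

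\bibitem{AAFG} W.~Alharbi, S.~Alshabhi, D.~Freeman and D.~Ghoreishi, Locality and stability for phase retrieval, arXiv:2210.03886.

\bibitem{BDPRT} S.~Bertolini, J.~de Dios Pont, B.~Pineau, J.~P.~G.~Ramos and M.~A.~Taylor, $L^2$-stability for STFT phase retrieval, arXiv:2605.20527.

\bibitem{BR} C.~Bortolotto and J.~P.~G.~Ramos, A complex-analytic proof of square-restricted stable phase retrieval in Fock space, arXiv:2608.26365.

\bibitem{BG} Yu.~A.~Brudnyi and M.~I.~Ganzburg, On an extremal problem for polynomials in $n$ variables, \emph{Math. USSR Izv.} 7 (1973), 345--356.

\bibitem{CCD} J.~Cahill, P.~G.~Casazza and I.~Daubechies, Phase retrieval in infinite-dimensional Hilbert spaces, \emph{Trans. Amer. Math. Soc. Ser. B} 3 (2016), 63--76.

\bibitem{CSV} E.~J.~Cand\`es, T.~Strohmer and V.~Voroninski, PhaseLift: exact and stable signal recovery from magnitude measurements via convex programming, \emph{Comm. Pure Appl. Math.} 66 (2013), 1241--1274.

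\bibitem{DJLT} J.~de Dios Pont, P.~Jaming, L.~Liehr and M.~A.~Taylor, Prescribed holes in the time frequency plane and ptychographic phase retrieval, arXiv:2611.40713.

\bibitem{DH} L.~Demanet and P.~Hand, Stable optimizationless recovery from phaseless linear measurements, \emph{J. Fourier Anal. Appl.} 20 (2014), 199--221.

\bibitem{FG} H.~F\"uhr and M.~Getter, Cheeger bounds for stable phase retrieval in reproducing kernel Hilbert spaces, arXiv:2512.24169.

\bibitem{Gro} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

\bibitem{GR19} P.~Grohs and M.~Rathmair, Stable Gabor phase retrieval and spectral clustering, \emph{Comm. Pure Appl. Math.} 72 (2019), 981--1043.

\bibitem{GR22} P.~Grohs and M.~Rathmair, Stable Gabor phase retrieval for multivariate functions, \emph{J. Eur. Math. Soc.} 24 (2022), 1593--1615.

\bibitem{GRL2} P.~Grohs and M.~Rathmair, $L^2$-stability analysis for Gabor phase retrieval, arXiv:2108.06154.

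\bibitem{IMP} M.~A.~Iwen, S.~Merhi and M.~Perlmutter, Lower Lipschitz bounds for phase retrieval from locally supported measurements, arXiv:1806.08262.

\bibitem{IPSV} M.~A.~Iwen, B.~Preskitt, R.~Saab and A.~Viswanathan, Phase retrieval from local measurements: improved robustness via eigenvector-based angular synchronization, \emph{Appl. Comput. Harmon. Anal.} 48 (2020), 415--444.

\bibitem{JEH} K.~Jaganathan, Y.~C.~Eldar and B.~Hassibi, STFT phase retrieval: uniqueness guarantees and recovery algorithms, arXiv:1508.02820.

\bibitem{JR} P.~Jaming and M.~Rathmair, Gabor phase retrieval via semidefinite programming, arXiv:2310.11214.

\bibitem{MW} S.~Mallat and I.~Waldspurger, Phase retrieval for the Cauchy wavelet transform, \emph{J. Fourier Anal. Appl.} 21 (2015), 1251--1309.

\bibitem{Men} S.~Mendelson, Learning without concentration, \emph{J. ACM} 62 (2015), Article 21.

\bibitem{Pis} G.~Pisier, Probabilistic methods in the geometry of Banach spaces, in \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986, 167--241.

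\bibitem{Rat} M.~Rathmair, Stable STFT phase retrieval and Poincar\'e inequalities, arXiv:2407.00398.

\bibitem{Ver} R.~Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
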